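\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bo}{\operatorname{box}}
\newcommand{\barbo}{\overline{\operatorname{box}}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\barC}{\overline{\mathcal{C}}}
\newcommand{\R}{\mathbb{R}}

\title{Prescribing Local Boxicity, Union Boxicity and Boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local boxicity, union boxicity and boxicity of a graph $H$ satisfy $\bo_\ell(H)\le\barbo(H)\le\bo(H)$. Bl\"asius, Stumpf and Ueckerdt proved that both gaps can be arbitrarily large. We ask which triples $(a,b,c)$ actually occur as values of the three parameters.

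We show that every triple with $5\le a\le b\le c$ occurs, and so does every triple with $a=b\le c$. For small $a$ there are further constraints: $a=3$ forces $b=O(\log c)$, and for $a=2$ the largest possible $b$ is $(1+o(1))\log_2\log_2 c$. We also show that for every $k\ge2$ it is NP-complete to decide whether $\bo_\ell(H)\le k$, and likewise whether $\barbo(H)\le k$. This answers two questions of Bl\"asius, Stumpf and Ueckerdt.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{box} in $\R^d$ is a product of $d$ real intervals. Following Roberts~\cite{Rob69}, the \emph{boxicity} $\bo(H)$ of a graph $H$ is the lowest dimension in which $H$ is an intersection graph of boxes. Let $\calC$ be the class of \emph{co-interval graphs}, the complements of interval graphs. The pairs of boxes that are disjoint in one fixed coordinate form a graph in $\calC$. Hence $\bo(H)$ also counts the subgraphs from $\calC$ needed to cover the edges of the complement $H^c$. (All graphs are finite, logarithms are binary, and $[n]=\{1,\ldots,n\}$.)

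\paragraph{Boxicity variants.}
Building on the covering framework of Knauer and Ueckerdt~\cite{KU16}, Bl\"asius, Stumpf and Ueckerdt~\cite{BSU} introduced two relaxations. Let $\barC$ be the class of vertex-disjoint unions of co-interval graphs. The \emph{union boxicity} $\barbo(H)$ is the number of subgraphs from $\barC$ needed to cover the edges of $H^c$. The \emph{local boxicity} $\bo_\ell(H)$ is the least $k$ for which these edges can be covered by subgraphs from $\calC$ with no vertex in more than $k$ of them. Clearly
\begin{equation}\label{eq:chain}
 \bo_\ell(H)\le\barbo(H)\le\bo(H).
\end{equation}
The main theorem of~\cite{BSU} separates the three parameters.

\begin{theorem}[Bl\"asius--Stumpf--Ueckerdt~\cite{BSU}]\label{thm:BSU}
Local boxicity is unbounded. Union boxicity is unbounded among graphs of local boxicity~$2$. Every positive integer is the boxicity of a graph of union boxicity~$1$.
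\end{theorem}

Since then, Majumder and Mathew~\cite{MM} and Esperet and Lichev~\cite{EL} have shown that the maximum local boxicity is $\Theta(n/\log n)$ for $n$ vertices and $\Theta(\Delta)$ for maximum degree $\Delta$, respectively. Goetze, Stumpf and Ueckerdt~\cite{GSU} studied, for general covering classes, when one covering number is bounded by a function of another. These results do not describe how the three parameters behave jointly. Already in~\cite{BSU} it is asked whether for every $k$ all three can equal $k$.

\paragraph{Realizable triples.}
Call a triple $(a,b,c)$ of positive integers \emph{realizable} if some graph $H$ has $\bo_\ell(H)=a$, $\barbo(H)=b$ and $\bo(H)=c$. By the definitions and Theorem~\ref{thm:BSU}, the triple $(1,b,c)$ is realizable exactly when $b=1$. Our main result strengthens Theorem~\ref{thm:BSU} as follows.

\begin{theorem}\label{thm:main}
Let $a\le b\le c$ be positive integers.
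\begin{enumerate}[label=(\roman*)]
\item If $a\ge5$ or $a=b$, then $(a,b,c)$ is realizable.\label{enum:all}
\item If $(3,b,c)$ is realizable, then $b=O(\log c)$.\label{enum:three}
\item The triple $(2,b,c)$ is realizable if and only if $2\le b\le g(c)$, where $g$ is a function with $g(c)=\log\log c+O(\log\log\log c)$.\label{enum:two}
\end{enumerate}
\end{theorem}

So from local boxicity $5$ on, \eqref{eq:chain} is the only relation between the parameters, and here $5$ cannot be replaced by $3$. The case $a=b=c$ answers the question above. Part~\ref{enum:two} shows that graphs as in the second statement of Theorem~\ref{thm:BSU} necessarily have boxicity doubly exponential in their union boxicity. Most of the work goes into the following extreme case of~\ref{enum:all}.

\begin{theorem}\label{thm:five}
For every $b\ge5$ there is a graph $H$ with $\bo_\ell(H)\le5$ and $\barbo(H)=\bo(H)=b$.
\end{theorem}

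Our graphs for the case $a=b=c$ also settle the complexity question posed in~\cite{BSU}. For recent hardness results on other local covering numbers see Goetze and Schwebler~\cite{GS}.

\begin{theorem}\label{thm:NP}
For every fixed $k\ge2$, deciding $\bo_\ell(H)\le k$ and deciding $\barbo(H)\le k$ are both NP-complete.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:representations} fixes notation and tools. In Section~\ref{sec:equal} we construct graphs on which the three parameters agree and prove Theorem~\ref{thm:NP}. Section~\ref{sec:five} contains the proofs of Theorem~\ref{thm:five} and Theorem~\ref{thm:main}\ref{enum:all}, and Section~\ref{sec:small} those of parts~\ref{enum:three} and~\ref{enum:two}. The cases left open are collected in Section~\ref{sec:conclusions}.

\section{Box Representations}\label{sec:representations}

A \emph{representation} of $H$ has a finite set of \emph{dimensions}. It gives each vertex $v$ in each dimension $d$ an interval $I_d(v)$, either compact or equal to $\R$, such that two vertices are adjacent exactly if their intervals meet in all dimensions. We say that $v$ \emph{uses} $d$ if $I_d(v)\ne\R$. A representation is \emph{$k$-local} if each vertex uses at most $k$ dimensions. It is \emph{$r$-colored} if the dimensions carry colors from $[r]$ and no vertex uses two dimensions of the same color. In these terms the geometric characterizations in~\cite{BSU} read as follows.

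\begin{proposition}[\cite{BSU}]
A graph $H$ has a $k$-local representation if and only if $\bo_\ell(H)\le k$, and an $r$-colored one if and only if $\barbo(H)\le r$.
\end{proposition}

Write $u<_dv$ if $I_d(u)$ lies entirely to the left of $I_d(v)$. In this case $d$ \emph{separates} $u$ and $v$. Comparing right endpoints gives
\begin{equation}\label{eq:ferrers}
 u<_dv\ \text{ and }\ u'<_dv'\quad\Longrightarrow\quad u<_dv'\ \text{ or }\ u'<_dv.
\end{equation}
In an $r$-colored representation, write $u\prec_\kappa v$, and also $v\prec_{-\kappa}u$, if $u<_dv$ for some $d$ of color $\kappa$. We call $\pm1,\ldots,\pm r$ the \emph{signed colors}. Each relation $\prec_s$ is transitive, because a vertex uses at most one dimension of color $|s|$.

\begin{lemma}\label{lem:operations}
\begin{enumerate}[label=(\roman*)]
\item Deleting a vertex lowers each of the three parameters by $0$ or $1$.
\item The boxicity of a disjoint union of non-complete graphs is the maximum of their boxicities.
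\item If $H$ is not complete, then adding an isolated edge to $H^c$ raises $\bo(H)$ by one and changes neither $\bo_\ell(H)$ nor $\barbo(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the classes $\calC$ and $\barC$ are hereditary and contain all stars. For (ii), place bounded box representations far apart. For (iii), note that by~\eqref{eq:ferrers} all edges of a co-interval graph lie in one component.
\end{proof}

We shall use the product Ramsey theorem. By repeated application it also holds for finitely many colorings at once.

\begin{theorem}[see~\cite{GRS}]\label{thm:ramsey}
For all positive integers $R,n,h_1,\ldots,h_k$ there is an $N$ such that every $R$-coloring of $\prod_i\binom{[N]}{h_i}$ is constant on $\prod_i\binom{X_i}{h_i}$ for some $n$-element sets $X_1,\ldots,X_k\subseteq[N]$.
\end{theorem}

\section{Making the Variants Coincide}\label{sec:equal}

Fix $k\ge2$. Let $F_N$ consist of a clique $\{u_p\mid p\in[N]^k\}$ and an independent set $\{v_q\mid q\in[N]^k\}$, where $u_pv_q$ is an edge if $q\le p$ in every coordinate. Representing $v_q$ by the point $q$ and $u_p$ by the orthant $\{x\mid x_i\le p_i+\frac12\text{ for all }i\}$ shows $\bo(F_N)\le k$. The way we apply Theorem~\ref{thm:ramsey} to this grid comes from the dimension theory of posets; see~\cite{BPSTT,TWW}.

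\begin{lemma}\label{lem:grid}
For every $n$ there is an $N=N(n)$ with the following property. For each $k$-local representation of $F_N$ there are $n$-element sets $X_1,\ldots,X_k\subseteq[N]$ and a set $K$ of $k$ dimensions such that, for all $p\in\prod_iX_i$, both $u_p$ and $v_p$ use exactly the dimensions in $K$.
\end{lemma}
\begin{proof}
At each vertex, number the dimensions it uses. Call $(p,q)$ an \emph{$i$-pair} if $q_i>p_i$ and $q_j<p_j$ for all $j\neq i$. For each $i$-pair choose a dimension separating $u_p$ and $v_q$. Record its number at $u_p$, its number at $v_q$, and which of the two vertices is on the left. By Theorem~\ref{thm:ramsey} we can restrict to a subgrid with $n+2$ values per coordinate on which this record depends only on $i$.

Within the subgrid, let $p^i$ be minimal in coordinate $i$ and maximal elsewhere, and let $q^i$ be maximal in coordinate $i$ and minimal elsewhere. If $(p,q)$ is an $i$-pair, then so are $(p,q^i)$ and $(p^i,q^i)$. Two $i$-pairs with the same first entry, or the same second entry, have the same chosen dimension. So all $i$-pairs have the same dimension $d_i$.

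Suppose $d_i=d_j$ with $i\ne j$. An interior point $q$ of the subgrid lies in an $i$-pair $(p,q)$ and a $j$-pair $(p',q)$. Since $u_p$ and $u_{p'}$ are adjacent, they are on the same side of $v_q$. Thus the sides recorded for $i$ and $j$ agree. But $q^i\le p^j$ and $q^j\le p^i$, so $(p^i,q^i)$ and $(p^j,q^j)$ violate~\eqref{eq:ferrers}.

Hence $K=\{d_1,\ldots,d_k\}$ has $k$ elements. For an interior point $p$, both $u_p$ and $v_p$ use all of them, and therefore no others.
\end{proof}

In particular $F_{N(1)}$ has no $(k-1)$-local representation, so it realizes $(k,k,k)$.

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
Both problems are in NP, as a $k$-local representation on $n$ vertices needs at most $kn$ dimensions and only endpoints in $[2n]$. Deciding $\bo(G)\le2$ is NP-complete by Kratochv\'il~\cite{Kra}, and hence so is deciding $\bo(G)\le k$, by Lemma~\ref{lem:operations}(iii).

Let $N=N(N(1))$, a constant. Given a non-empty graph $G$, obtain $H$ from $F_N$ by replacing each $v_q$ with a copy $G_q$ of $G$, completely joined to the neighbors of $v_q$. If $\bo(G)\le k$, we represent $G_q$ by tiny boxes near $q$ and get $\bo(H)\le k$. By~\eqref{eq:chain} it remains to show that $\bo_\ell(H)\le k$ implies $\bo(G)\le k$.

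Take a $k$-local representation of $H$. Choose one vertex in each $G_q$ and apply Lemma~\ref{lem:grid}. We get a subgrid $X$ with $N(1)$ values per coordinate and a set $K$ of $k$ dimensions such that every $u_p$ with $p\in X$ uses exactly $K$. Suppose each $G_q$ with $q\in X$ has a vertex using a dimension outside $K$. These vertices and the $u_p$ with $p\in X$ induce $F_{N(1)}$. By Lemma~\ref{lem:grid}, one of them uses the same dimensions as some $u_p$ with $p \in X$, a contradiction. So some $G_q$ uses only dimensions in $K$, and $\bo(G)\le k$.
\end{proof}

\section{Local Boxicity Five}\label{sec:five}

The proof of Theorem~\ref{thm:five} has three steps. We first construct graphs of boxicity at most $3$ with a Ramsey property. We then delete a set of edges that can be removed either with $m$ further dimensions in total, or with two further dimensions per vertex. In a colored representation these non-edges will require $2m$ signed colors. Finally we add half-spaces that block five more signed colors, so that $m+3$ colors are needed.

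\paragraph{Lifts.}
We use an ordered variant of Tutte's construction~\cite{Des}. Let $\Gamma$ be a graph on $[n]$, whose vertices we call \emph{types}. We define graphs $L_0,\ldots,L_n$ with linearly ordered vertex sets, starting with the graph $L_0$ without vertices. We write $|G|$ for $|V(G)|$.

Given $G=L_{k-1}$, take an ordered set $S$ of $N_k>|G|$ new vertices of type $k$. For every strictly increasing map $A\colon V(G)\to S$ take a separate copy $G^A$ of $G$, with vertices $v^A$. Join $v^A$ to $A(v)$ if $\type(v)$ is adjacent to $k$ in $\Gamma$. The resulting graph is $L_k$.

The order of $L_k$ consists of one \emph{block} for each $z\in S$, in the order of $S$. The block of $z$ lists first the $v^A$ with $A(v)=z$ that are not joined to $z$, then those that are joined to $z$, and then $z$. Each of the first two groups is sorted lexicographically by $A$. Note that each $G^A$ keeps its order and meets each block at most once.

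We call $L=L_n$ a \emph{lift} of $\Gamma$. Each edge of $L$ lies \emph{over} the edge of $\Gamma$ formed by the types of its ends. A vertex has at most one neighbor of each higher type.

The next representation is modelled on the grounded boxes of Davies~\cite{Dav}. We write $I\Subset I'$ if $I$ lies in the interior of $I'$.

\begin{lemma}\label{lem:boxes}
Every lift $L$ is the intersection graph of compact boxes $Q(v)=Q_1(v)\times Q_2(v)\times Q_3(v)$ with rational corners such that every edge $uw$ with $\type(u)<\type(w)$ satisfies
\[
 Q_1(w)\Subset Q_1(u),\qquad \max Q_2(u)<\max Q_2(w),\qquad Q_3(u)\Subset Q_3(w).
\]
\end{lemma}
\begin{proof}
The copies of $L_1,\ldots,L_n$ from which $L$ is built are pairwise nested or disjoint. Assign rational intervals to them, so that disjoint copies get disjoint intervals and proper containment becomes $\Subset$. For $v$ of type $k$ let $C(v)$ be the copy of $L_k$ containing $v$, and let $Q_3(v)$ be its interval.

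Let $p(v)$ be the position of $v$ in $L$. Let $p^+(v)$ be the position in $L$ of the successor of $v$ in $C(v)$, or $|L|+1$ if there is none. Let $p^-(v)$ be the position of the first neighbor of $v$ of lower type, or $p(v)$ if there is none. Put
\[
 Q_1(v)=\Bigl[p(v),\,p^+(v)-\tfrac{\type(v)}{n+1}\Bigr],\qquad Q_2(v)=[p^-(v),p(v)].
\]
Consider $u\ne w$ with $\type(u)\le\type(w)$. If $u\notin C(w)$, then $u,w$ are non-adjacent and $Q_3$ separates them. So let $u\in C(w)$. The neighbors of $w$ in $C(w)$ immediately precede $w$ in $C(w)$. Hence a non-neighbor $u$ is separated from $w$ by $Q_1$ if it comes after $w$, and by $Q_2$ otherwise.

If $u$ is a neighbor, then $p^-(w)\le p(u)<p(w)$ and $C(u)\subsetneq C(w)$. Moreover $u$ is the only vertex of $C(u)$ in the block of $w$, so $p^+(w)\le p^+(u)$. Thus the two boxes meet and satisfy the three conditions.
\end{proof}

\begin{lemma}\label{lem:lift-ramsey}
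For every lift $L$ of $\Gamma$ and every $R$ there is a lift $L'$ of $\Gamma$ with the following property. For each $R$-coloring of $V(L')$ there is an injection $L\to L'$ preserving types, order and edges, on whose image the color depends only on the type.
\end{lemma}
\begin{proof}
We construct $L'_k$ for $L_k$ by induction on $k$, the case $k=0$ being trivial. Let $G=L_{k-1}$, $G'=L'_{k-1}$ and $h=|G'|$. By Ramsey's theorem we can choose $N'_k$ so large that every $R$-coloring of $L'_k$ admits a monochromatic set $S_0$ of $(N_k+1)(h+1)$ vertices of type $k$, for which all copies $G'^B$ with $B$ mapping into $S_0$ are colored identically. For this common coloring of $G'$, induction gives an injection $\varphi\colon G\to G'$.

Identify the $i$th vertex of the set $S$ of $L_k$ with the $i(h+1)$th vertex of $S_0$. For an increasing map $A\colon V(G)\to S$ define $\hat A\colon V(G')\to S_0$ from left to right. Put $\hat A(\varphi(v))=A(v)$, and give every other vertex the least element of $S_0$ above all previous values. The gaps between, before and after the elements of $S$ have at least $h$ elements, so $\hat A$ exists and is increasing.

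Now map $v^A$ to $\varphi(v)^{\hat A}$. If $A$ and $B$ first differ at $v$, then $\hat A$ and $\hat B$ first differ at $\varphi(v)$, and in the same way. So our map is injective and preserves the order. The claims on types, edges and colors hold by construction.
\end{proof}

\paragraph{Deleting edges.}
Fix $m\ge1$. From now on a type is a tuple $(T_0,\ldots,T_m)$ of non-empty open intervals with endpoints in $[q]$, for some integer $q$. We number the types by increasing left endpoint of $T_0$, breaking ties arbitrarily. Write $T\lhd T'$ if $T$ ends exactly where $T'$ begins.

There are $2m$ \emph{directions} $(i,\pm)$ with $i\in[m]$. Types $t=(T_j)$ and $t'=(T'_j)$ form an \emph{arc} $t\to t'$ of direction $(i,+)$ if
\[
 T_0\lhd T_0',\qquad T_i\lhd T_i',\qquad T_j=T_j'\ \text{ for } j\notin\{0,i\}.
\]
For direction $(i,-)$ the middle condition is replaced by $T'_i\lhd T_i$. Arcs lead from lower to higher types. Two distinct types form a \emph{plain pair} if $T_j\cap T_j'\ne\emptyset$ for all $j\in[m]$ and neither $T_0\lhd T_0'$ nor $T_0'\lhd T_0$.

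Let $\Gamma_q$ be the graph whose edges are the arcs and the plain pairs. For a lift $L$ of $\Gamma_q$, let $L^-$ be obtained by deleting all edges over arcs.

\begin{lemma}\label{lem:core}
For all $m,r,R$ there are $q$ and a lift $L'$ of $\Gamma_q$ with the following property. Take any $r$-colored representation of $L'^-$ and any map $\sigma\colon V(L')\to[R]$. Then there are a value $\sigma_0$ and $2m$ distinct signed colors $s$, each satisfying $u\prec_sw$ for some edge $uw$ of $L'$ with $\type(u)<\type(w)$ and $\sigma(u)=\sigma(w)=\sigma_0$.
\end{lemma}
\begin{proof}
An arc of a given direction $(i,\pm)$ amounts to a choice of three values in coordinates $0$ and $i$ and two values in every other coordinate. So by Theorem~\ref{thm:ramsey} we can choose $q$ as follows. For every $R$-coloring of the types and $2r$-coloring of the arcs, there are six values in each coordinate such that the types with these endpoints have one color, and the color of an arc between them depends only on its direction.

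Let $n=|\Gamma_q|$, let $L$ be the lift with $N_k=3|L_{k-1}|+3$, and let $L'$ be given by Lemma~\ref{lem:lift-ramsey} for $R(2r+1)^n$ colors.

Given the representation and $\sigma$, choose for each deleted edge $uw$, with $u$ of lower type, a signed color $s$ with $u\prec_sw$. Color each vertex $u$ by $\sigma(u)$ together with the signed colors chosen towards each higher type. By Lemma~\ref{lem:lift-ramsey} we may regard $L$ as a subgraph of $L'$ on which all these data depend only on types. By the choice of $q$ we find six values per coordinate, which we rename $0,\ldots,5$. On the types with these endpoints, $\sigma$ has a constant value $\sigma_0$, and all arcs of direction $\alpha$ have the same signed color $s_\alpha$. It remains to show that the $s_\alpha$ are distinct.

Suppose $s_\alpha=s_\gamma=\kappa$ with $\alpha\ne\gamma$. After reflecting the representation we may assume $\kappa>0$. Call the arcs of directions $\alpha$ and $\gamma$ between the selected types \emph{good}, and likewise the edges over them. Call a vertex set \emph{connected} if it is connected by its good edges. Since no vertex uses two dimensions of color $\kappa$, all good edges of a connected set in $L$ are separated in one and the same dimension.

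\medskip\noindent\emph{Step 1: Four types.}
Let $t_1=((0,1),\ldots,(0,1))$. We claim that there are good arcs $e\to f$ and $e'\to f'$ such that $e,e'<f'<f$, the pairs $\{e,f'\}$ and $\{e',f\}$ are plain, and $e,e'$ are reachable from $t_1$ along good arcs. Reversing the names $0,\ldots,5$ in coordinates other than $0$ if necessary, we are in one of the following two cases. All intervals not shown are $(0,1)$.
\[
\begin{array}{c|ccc|cc}
 &\multicolumn{3}{c|}{\alpha=(i,+),\ \gamma=(j,+)}&\multicolumn{2}{c}{\alpha=(i,+),\ \gamma=(i,-)}\\
 &T_0&T_i&T_j&T_0&T_i\\\hline
e &(2,4)&(1,2)&(1,3)&(2,4)&(0,1)\\
f &(4,5)&(2,3)&(1,3)&(4,5)&(1,2)\\
e'&(2,3)&(1,3)&(1,2)&(1,3)&(1,2)\\
f'&(3,5)&(1,3)&(2,3)&(3,5)&(0,1)
\end{array}
\]
In the second case $t_1\to e'$ is an $\alpha$-arc. In the other three instances, $e$ or $e'$ is reached by an $\alpha$-arc followed by a $\gamma$-arc. The remaining claims can be read off the table.

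\medskip\noindent\emph{Step 2: A connected set.}
Let $W\subseteq V(L_{k-1})$ be connected and contain two vertices $x<x'$ whose types send good arcs to $k$. Let $W^+\subseteq V(L_k)$ consist of all copies $W^A$ and all vertices of type $k$ joined to them by good edges. Then $W^+$ is connected. Indeed, let $A_0$ be the increasing map onto an initial segment of $S$. Given $A$, let $A_1$ agree with $A_0$ before $x'$ and with $A$ from $x'$ on. Then $W^A$ is joined to $W^{A_1}$ through $A(x')$, and $W^{A_1}$ to $W^{A_0}$ through $A_0(x)$. Also, $W^+$ has at least two vertices of type $k$ and of every type occurring in $W$.

Let $t_1<t_2<t_3<\cdots$ be the types reachable from $t_1$ along good arcs. Those whose $T_0$ begins at $1$ are exactly the good out-neighbors of $t_1$, and there are at least two of them. So $t_1\to t_2$ and $t_1\to t_3$ are good, and $t_3<f'$. In the construction of $L_{t_2}$, two distinct maps agree on a vertex of type $t_1$. Thus some vertex of type $t_2$ has two neighbors of type $t_1$.

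Start with these three vertices as $W$. At the stages $t_3,t_4,\ldots$ replace $W$ by $W^+$, and at all other stages by one of its copies. We arrive at a connected set $W\subseteq V(L_{f'-1})$ with at least two vertices of each of the types $e$ and $e'$.

\medskip\noindent\emph{Step 3: A cycle of inequalities.}
For a vertex of a connected set in $L$, let $\lambda$ and $\rho$ denote its left and right endpoint in the common dimension of that set.

Choose $x,x'\in W$ of types $e,e'$, neither being the first vertex of $L_{f'-1}$. In $L_{f'}$ let $z$ be the $2|L_{f'-1}|$th vertex of $S$. If $A(x)=B(x')=z$, then $x^A$, $x'^B$ and $z$ lie in the connected set $U=W^+$. The edge $x'^Bz$ is good, while $x^Az$ lies over a plain pair and has not been deleted. So in every copy of $L_{f'}$ in $L$ we have
\[
 \rho(x'^B)<\lambda(z)\le\rho(x^A).
\]
We may let either of $A,B$ start with the first element of $S$ and the other with the second. Thus $x^A$ and $x'^B$ can come in either order in the block of $z$. Consequently $U$ contains vertices $y_1<y_1'$ and $y_2'<y_2$, where $y_i$ has type $e$, $y_i'$ has type $e'$, and $\rho(y_i')<\rho(y_i)$ holds in every copy.

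Regard $U$ as a subset of $G=L_{f-1}$ by choosing one copy, and form $U^+$ in $L_f$. Let $z_1$ and $z_2$ be the $|G|$th and the $2|G|$th vertex of $S$. There are increasing maps $A,B$ with
\[
 A(y_1)=B(y_2')=z_1,\qquad A(y_1')=B(y_2)=z_2.
\]
The edges $y_1^Az_1$ and $y_2^Bz_2$ are good, so $z_1,z_2\in U^+$. The edges $y_1'^Az_2$ and $y_2'^Bz_1$ have not been deleted. In any copy of $U^+$ in $L$ we obtain
\[
 \lambda(z_2)\le\rho(y_1'^A)<\rho(y_1^A)<\lambda(z_1)\le\rho(y_2'^B)<\rho(y_2^B)<\lambda(z_2),
\]
a contradiction.
\end{proof}

\paragraph{Adding half-spaces.}
We now force a colored representation to pay for the three dimensions of Lemma~\ref{lem:boxes} as well. Representations are counted in the standard way, as in~\cite{EL}.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $m=b-3$, $r=b-1$ and $R=2^{4r}$. Let $L'$ be given by Lemma~\ref{lem:core} and let $\nu=|L'|$. Choose $N$, and then $M$, so large that with $\mu=5N\nu M$ we have
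\begin{equation}\label{eq:constants}
 \frac{(10rN+1)^4}{N^5}\le\frac1{2\nu}\qquad\text{and}\qquad(4r\mu^3+1)^{r\mu}<2^{M^2}.
\end{equation}

\medskip\noindent\emph{The graph.}
Scale the boxes of Lemma~\ref{lem:boxes} for $L'$ so that all endpoints are multiples of $3N$. The \emph{witnesses} of a vertex $v$ are the following $5N$ half-spaces of $\R^3$, where $j\in[N]$:
\[
 \{x_i\ge\max Q_i(v)+j\}\ \ (i=1,2,3),\qquad \{x_i\le\min Q_i(v)-j\}\ \ (i=1,3).
\]
We call $i$ the \emph{axis} of the witness. For $\varepsilon\in[N]^5$, let $Q^\varepsilon(v)$ arise from $Q(v)$ by moving the five corresponding faces outwards by the entries of $\varepsilon$. The boxes $Q^\varepsilon(v)$ still represent $L'$. The set of witnesses of $v$ that miss $Q^\varepsilon(v)$ determines $\varepsilon$.

For each $(k,l)\in[M]^2$ choose a vector $\varepsilon=\varepsilon(k,l)$, to be specified below. Translate all boxes $Q^{\varepsilon}(v)$ together with their witnesses by $(kD,lD,0)$. We call the translated boxes a \emph{clone}, and take $D$ so large that different clones are disjoint. Each half-space has at most $M$ distinct translates. Hence the set $\mathcal W$ of all witnesses has at most $\mu$ elements, and it does not depend on the vectors $\varepsilon(k,l)$.

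Let $H$ be the intersection graph of $\mathcal W$ and all clones, with the edges over arcs deleted. Each clone induces $L'^-$.

\medskip\noindent\emph{Upper bounds.}
Add $m$ dimensions to $\R^3$. In them give a box of type $(T_0,\ldots,T_m)$ the intervals $T_1,\ldots,T_m$, slightly shrunk to be compact, and give the witnesses $\R$. This removes exactly the edges over arcs, so $\bo(H)\le m+3=b$.

Alternatively, add one dimension for each $y\in[q]$. In it a box gets $\{0\}$ if its $T_0$ ends at $y$ and $\{1\}$ if its $T_0$ begins at $y$. All other vertices get $\R$. This also removes exactly the edges over arcs, so $\bo_\ell(H)\le5$.

\medskip\noindent\emph{Choosing the vectors.}
Consider an $r$-local representation of $H[\mathcal W]$. A \emph{cut} is the set of all witnesses that lie, in one dimension, entirely to the left of some point, or entirely to the right of some point. Without changing the family of cuts we may take the dimensions from $[r\mu]$ and the endpoints from $[2\mu]$. So at most $(4r\mu^3+1)^{r\mu}$ families of cuts are possible.

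Fix one family and a vertex $v$ of a clone. The cuts have at most $10rN+1$ distinct traces on the $5N$ witnesses of $v$, since a non-empty trace is determined by an extreme member, one of its $r$ dimensions, and a side. Call $v$ \emph{cheap} if the set of its witnesses non-adjacent to it is a union of at most four traces.

Choose the $\varepsilon(k,l)$ independently and uniformly at random. By~\eqref{eq:constants}, a vertex is cheap with probability at most $1/(2\nu)$. Hence the probability that every clone contains a cheap vertex is at most $2^{-M^2}$. By~\eqref{eq:constants} and the union bound, we can fix the vectors so that for every possible family of cuts some clone has no cheap vertex.

\medskip\noindent\emph{Lower bound.}
Suppose $H$ has an $r$-colored representation. It is $r$-local, so some clone has no cheap vertex with respect to its cuts. For $v$ in this clone, let $P(v)$ be the set of signed colors $s$ with $h\prec_sv$ for some witness $h$ of $v$ of axis $1$. Define $P'(v)$ likewise for the axes $2$ and $3$. Each non-empty set $\{h\in\mathcal W\mid h\prec_sv\}$ is a cut. As $v$ is not cheap, $|P(v)|+|P'(v)|\ge5$.

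The sets $-P(v)$ and $P'(v)$ are disjoint. Otherwise $h'\prec_sv\prec_sh$ for two half-spaces $h,h'$ of different axes, which intersect.

Apply Lemma~\ref{lem:core} to the clone with $\sigma(v)=(P(v),P'(v))$, and let $\sigma_0=(P,P')$. Let $s$ be one of the $2m$ signed colors obtained, with corresponding pair $u\prec_sw$.
\begin{itemize}
\item If $s\in P'$, then $h\prec_su\prec_sw$ for a witness $h$ of $u$ of axis $2$ or $3$. But $h$ meets the box of $w$, by Lemma~\ref{lem:boxes} and the scaling.
\item If $s\in-P$, then $u\prec_sw\prec_sh$ for a witness $h$ of $w$ of axis $1$. But $h$ meets the box of $u$, for the same reason.
\end{itemize}
Both cases contradict transitivity. So there are at least $2m+5$ signed colors, whereas $2r=2m+4$. Therefore $\barbo(H)\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{enum:all}]
By Lemma~\ref{lem:operations}(iii) we may assume $c=b$. Two isolated vertices realize $(1,1,1)$, and for $b\ge2$ Section~\ref{sec:equal} gives a graph $F$ realizing $(b,b,b)$.

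Now let $5\le a\le b$, and take the disjoint union of $F$ and the graph $H$ of Theorem~\ref{thm:five}. Delete the vertices of $F$ one by one. By Lemma~\ref{lem:operations}, boxicity and union boxicity equal $b$ throughout. The local boxicity drops from $b$ to at most $5$ in steps of at most one, so at some point it equals $a$.
\end{proof}

\section{Local Boxicity Two and Three}\label{sec:small}

Given a representation of $H$, a \emph{selection} lets each vertex pick at most one dimension. The pairs that pick the same dimension and are separated in it form a subgraph of $H^c$ in $\barC$. We say that the selection \emph{covers} these pairs.

In a $2$-local representation, order the dimensions linearly. After adding dummy dimensions, each vertex $v$ uses exactly two dimensions $x(v)<y(v)$. A \emph{link} with \emph{middle} $d$ is a pair $(u,v)$ with $y(u)=x(v)=d$ that is separated in $d$. The two selections $x$ and $y$ cover all non-edges except possibly the links.

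\begin{lemma}\label{lem:middles}
If $\bo(H)\le c$, then in any $2$-local representation of $H$ at most $54c$ dimensions are middles of links.
\end{lemma}
\begin{proof}
Choose a link $(u_d,v_d)$ for each middle $d$. Label the dimensions independently and uniformly with $1,2,3$, and keep $d$ if $x(u_d),d,y(v_d)$ have labels $1,2,3$ in this order. Some labeling keeps at least a $1/27$ fraction of the middles. For distinct kept $d,d'$, the vertices $u_d$ and $v_{d'}$ share no dimension and are therefore adjacent. By~\eqref{eq:ferrers}, each dimension of a $c$-dimensional representation thus separates at most two kept links, one in each order.
\end{proof}

The upper bound below uses the idea of the orientation coverings of Esperet, Gimbel and King~\cite{EGK}. The lower bound is in the spirit of the estimates for line graphs in~\cite{EGK,Raj}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{enum:two}]
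Let $g(c)$ be the largest union boxicity of a graph with $\bo_\ell\le2$ and $\bo\le c$. If $2\le b\le g(c)$, delete vertices from an extremal graph until $\barbo=b$. Then $\bo_\ell=2$, since $\bo_\ell\le1$ would imply $\barbo\le1$. Lemma~\ref{lem:operations}(iii) raises the boxicity to $c$. So it remains to estimate $g(c)$.

For the upper bound, number the middles $1,\ldots,q$ in increasing order, where $q\le54c$. Let $x'(v)$ be the number of $x(v)$, or $0$ if $x(v)$ is not a middle. Let $y'(v)$ be the number of $y(v)$, or $q+1$ if $y(v)$ is not a middle. Then $x'(v)<y'(v)$. Let $\beta(v)$ be the highest binary position in which these two numbers differ. For a link $(u,v)$, the number $y'(u)=x'(v)$ has a $1$ in position $\beta(u)$ and a $0$ in position $\beta(v)$. So $\beta(u)\ne\beta(v)$.

Let $k$ be minimal with $\binom{k}{\lfloor k/2\rfloor}\ge\lceil\log(54c+2)\rceil$, and assign distinct $\lfloor k/2\rfloor$-subsets of $[k]$ to the binary positions. In the $j$th selection let $v$ pick $y(v)$ if $j$ lies in the set of $\beta(v)$, and $x(v)$ otherwise. As no set contains another, all links are covered. Hence $g(c)\le k+2=\log\log c+O(\log\log\log c)$.

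For the lower bound, let $H^c$ be the shift graph. Its vertices are the pairs $(x,y)$ with $1\le x<y\le c$, and its edges are $(x,y)\to(y,z)$, said to have \emph{middle} $y$. It is triangle-free and has chromatic number at least $\log c$~\cite{EH}. The edges with a given middle form a complete bipartite graph, so $\bo_\ell(H)\le2$ and $\bo(H)\le c$.

The orientation is acyclic, a directed path with two edges is determined by its ends, and a directed path with three edges has non-adjacent ends. So the orientations alternate around every $4$-cycle, and its four edges have the same middle.

Let $G$ be a co-interval subgraph of $H^c$ with at least one edge. In an interval representation of $G^c$, let $u$ have the leftmost right endpoint and $v$ the rightmost left endpoint. Then $uv\in E(G)$, and we call its middle the \emph{main middle} of $G$. Each edge of $G$ disjoint from $uv$ lies on a $4$-cycle with $uv$, and so has the main middle. The edges of $G$ meeting $\{u,v\}$ form a tree.

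Now cover $H^c$ by $r$ graphs from $\barC$. Label $(x,y)$ with the set of those $j\in[r]$ for which it lies in a co-interval part of the $j$th graph with main middle $y$. An edge that has the main middle of a part covering it joins differently labeled vertices. All other edges lie in a union of $r$ forests, which is $2r$-colorable. Thus $\log c\le2r\cdot2^r$, which gives $r\ge\log\log c-O(\log\log\log c)$.
\end{proof}

The next lemma is a variant of the fact, shown in~\cite{GSU}, that for hereditary covering classes and hosts of bounded chromatic number the union covering number is bounded in terms of the local one.

\begin{lemma}\label{lem:partition}
If $\bo_\ell(H)\le3$ and $V_1,\ldots,V_q$ partition $V(H)$, then
\[
 \barbo(H)\le9\lceil\log q\rceil+\max_i\barbo(H[V_i]).
\]
\end{lemma}
\begin{proof}
Take $\lceil\log q\rceil$ bipartitions of the set of parts such that any two parts are split by one of them. For each bipartition and all $i,j\in[3]$, let the vertices on one side pick their $i$th dimension and the others their $j$th, if it exists. This covers all non-edges between different parts. The covers inside the parts can be combined by vertex-disjoint unions.
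\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{enum:three}]
Let $\bo(H)\le c$ and fix a $3$-local representation. Take a maximal family of non-edges such that no dimension is used by ends of two different members. Ends of different members are adjacent, so by~\eqref{eq:ferrers} there are at most $c$ members. Their ends use a set $T$ of at most $5c$ dimensions. By maximality, the vertices using no dimension of $T$ form a clique. Partition the other vertices according to one dimension of $T$ that they use.

By Lemma~\ref{lem:partition}, at a cost of $O(\log c)$ we may thus assume that all vertices use one common dimension. Let $J(v)=[\lambda(v),\rho(v)]$ be their intervals in it, chosen with distinct endpoints. Define $x(v)<y(v)$ and links with respect to the other dimensions. A link $(u,v)$ is \emph{live} if $J(u)\cap J(v)\ne\emptyset$. Three selections cover all non-edges except the live links.

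For a dimension $d$, take the union of the sets $J(u)\cap J(v)$ over all live links with middle $d$, and call its components \emph{$d$-zones}. Zones of different dimensions count as different. The vertices whose $J$ contains a given point have a $2$-local representation in the other dimensions. So by Lemma~\ref{lem:middles} each point lies in at most $54c$ zones. As zones are intervals, we can color them with $54c$ colors so that zones of equal color are disjoint.

Consider a directed path of links $(u,v)$ that all satisfy $J(u)\supset J(v)$. Its middles are distinct and its intervals have a common point, so it has at most $54c$ links. The same holds for $J(u)\subset J(v)$. Label each vertex $v$ with
\begin{itemize}
\item the lengths of the longest paths of these two kinds ending in $v$, and
\item the colors of the $x(v)$-zones and $y(v)$-zones containing $\lambda(v)$ and $\rho(v)$, with a blank where there is no such zone.
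\end{itemize}
There are at most $(54c+1)^6$ labels. By Lemma~\ref{lem:partition} it suffices to cover the live links within one label class $V'$ by four co-interval graphs. None of these links has nested intervals $J$.

Suppose $V'$ contains a link $(u,v)$ with $\lambda(u)<\lambda(v)<\rho(u)<\rho(v)$. Then $[\lambda(v),\rho(u)]$ lies in a zone of the middle of this link. Since all labels in $V'$ agree, every $w\in V'$ has $\lambda(w)$ in an $x(w)$-zone $Z^-(w)$ and $\rho(w)$ in a $y(w)$-zone $Z^+(w)$, all of one color. These zones are linearly ordered from left to right, and $Z^-(w)<Z^+(w)$. In the lexicographic order on pairs of a zone and a real number, give $w$ the interval
\[
 \bigl[\,(Z^-(w),\min I_{x(w)}(w)),\ (Z^+(w),\max I_{y(w)}(w))\,\bigr].
\]
Suppose the new interval of $w$ ends before that of $w'$ begins. Then either $Z^+(w)<Z^-(w')$, and $J(w)\cap J(w')=\emptyset$, or the two zones coincide, and $w<_dw'$ for $d=y(w)=x(w')$. So the new intervals define a co-interval subgraph of $H^c$. It contains every link $(u,v)$ in $V'$ with the above order of endpoints for which $u$ is left of $v$ in the middle dimension.

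Reflecting $J$, or all other dimensions, or both, we cover the three remaining kinds of live links in the same way.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have determined the realizable triples $(a,b,c)$ exactly for $a\ge5$ and asymptotically for $a=2$. The cases $a=3$ and $a=4$ are not settled. The least $a_0$ such that all triples with $a_0\le a\le b\le c$ are realizable is $4$ or $5$. Our construction spends three dimensions on the lift. This cannot be lowered to two, because our lifts are triangle-free and have large chromatic number, while triangle-free graphs of local boxicity $2$ are $18$-colorable~\cite{EL}.

\begin{question}
Is $(4,b,b)$ realizable for every $b\ge4$?
\end{question}

For graphs with $\bo_\ell\le3$ and $\bo\le c$, Theorem~\ref{thm:main} places the largest union boxicity between $(1-o(1))\log\log c$ and $O(\log c)$.

\begin{question}
Does $\bo_\ell(H)\le3$ imply $\barbo(H)=O(\log\log\bo(H))$?
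\end{question}

Finally, the graphs of Theorem~\ref{thm:five} come from iterated Ramsey arguments and are enormous. It would be interesting to know how small such graphs can be.

\end{document}
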